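# A necessary and sufficient renormalizability condition for almost commutative manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the quartic scalar counterterm of the asymptotically expanded spectral action on an almost commutative manifold, in closed form and to all loop orders, for every truncation order $n\ge 6$. From it we derive a condition on Krajewski diagrams that is sufficient for renormalizability, whatever the finite algebra. If the algebra has only complex and quaternionic summands, and no scalar field joins a representation to its conjugate, the condition is also necessary when Yukawa couplings and the number of generations are left free. Examples show that the earlier condition of R-connectedness is not necessary and, as stated, not always sufficient.

## 1. Introduction

The spectral action [CC] turns the product of spacetime with a finite noncommutative space into a Yang–Mills–Higgs theory, the Standard Model being the main example [CCM]. The finite space is encoded in a Krajewski diagram [K1], and the monomials of the scalar potential are traces along closed walks in that diagram [K2]. Since not every invariant polynomial is such a trace, one may ask whether renormalization introduces new interactions.

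Van Suijlekom [S1] studied this question for the asymptotic expansion truncated at order $n\ge4$, viewed as a higher-derivative gauge theory. His main theorem asserts renormalizability, and superrenormalizability for $n\geq 8$, under a restriction on the algebra and a condition on the diagram called R-connectedness. That condition is designed to make *every* invariant of degree at most four a trace along the diagram. The letter [S2] adds fermions at lowest order, and [S3] treats pure Yang–Mills theory. These papers do not compute the scalar counterterms, and to our knowledge no converse has been proved. The more recent work [NS, HNR] concerns a different quantization, as a matrix model.

Here we determine which invariants actually occur. For $n\ge6$, Theorem 7 gives the divergent potential as an explicit polynomial, up to harmless terms of degree two. This decides renormalizability for each finite geometry. Our main result, Theorem 10, turns the formula into a graph-theoretical criterion: only the invariants obtained from the diagram by three contraction rules need to be present in the action. The criterion is sufficient with no restriction on the algebra, and necessary under the hypotheses stated in the abstract. For $n=4$ we weaken the sufficient condition, but do not prove a converse. All statements concern the bosonic action on flat space, in formal perturbation theory.

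Several tools are borrowed. The power counting refines that of [S1], which goes back to [Sl]; one-loop computations in higher-derivative Yang–Mills theory can be found in [MR, AF]. We expand the heat trace as in [S3] (see also [ILV]), and use constant backgrounds as in [CW]. The generation of double traces from single traces is familiar in quiver gauge theories [DKR].

Section 2 describes the fields and formulates the condition. Section 3 computes the Hessian of the heat coefficients, and Section 4 treats gauge fixing and power counting. Section 5 contains the counterterm, the main theorem and examples.

## 2. Almost commutative manifolds

### 2.1. Krajewski diagrams and fields

Let $F=(A_F,H_F,D_F;\gamma_F,J_F)$ be a finite real spectral triple, with $J_FD_F=\epsilon' D_FJ_F$ and
$$A_F=\bigoplus_i M_{d_i}(\mathbb F_i),\qquad \mathbb F_i\in\{\mathbb R,\mathbb C,\mathbb H\}.$$
Denote the irreducible complex representations of $A_F$ by $E_r$, and write $E_{\bar r}=\overline{E_r}$. A complex summand has two of them, $r\neq\bar r$. A real or quaternionic summand has one.

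The Krajewski diagram $\Gamma$ has a node $v$ for each term of $H_F=\bigoplus_vE_{r_v}\otimes E_{\bar s_v}$, and an edge for each non-zero block of $D_F$. Between nodes with different labels, a block is either *horizontal*, of the form $f\otimes1$, or *vertical*, of the form $1\otimes\bar f$ [K1]. As in [S1], blocks between nodes with the same labels are taken to be scalars; we call these edges *constant*. Thus $D_F=D_0+\Delta+\epsilon'J_F\Delta J_F^{-1}$, with $D_0$ constant and $\Delta$ horizontal.

The scalar field is
$$\Phi=D_0+\phi+\epsilon'J_F\phi J_F^{-1},\qquad \phi=\phi^*=\sum_jx_j\Delta y_j\quad(x_j,y_j\in A_F).$$
It is obtained from $D_F$ by replacing each $f$ by $\phi[f]=\sum_jx_jfy_j$. Let $V$ be the real vector space of all $\Phi-D_0$. The gauge fields take values in the space $\mathfrak g$ of hermitian operators $i(X+J_FXJ_F^{-1})$, where $X\in A_F$ is skew-hermitian and $\operatorname{Tr}_FX=0$. Both spaces carry the inner product $\operatorname{Tr}_F(bb')$. The full unitary group $G=\mathcal U(A_F)$ acts on both by conjugation with $uJ_FuJ_F^{-1}$, and fixes $D_0$.

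The matrix on an oriented non-constant edge lies in a space $E_r\otimes E_t$ with $t\ne\bar r$. We call the unordered pair $a=\{r,t\}$ the *leg* of the edge, and put $W_a=E_r\otimes E_t$. Reversing the edge gives the *opposite* leg $\bar a=\{\bar r,\bar t\}$. The class $e=\{a,\bar a\}$ is a *multiplet*, and we have decompositions $V=\bigoplus_eV_e$ and $\Phi=D_0+\sum_e\Phi_e$.

The *components* of type $a$ are the fields $\phi[f]$, where the *flavour* $f\in W_a$ is a linear combination of blocks with leg $a$. Their conjugates are the components of type $\bar a$. If $r$ and $t$ belong to different summands, then the complexification of $A_F\otimes A_F^{\rm op}$ acts on $W_a$ as the full matrix algebra. In that case, components with linearly independent flavours are independent variables.

### 2.2. Invariant polynomials

A *content* is a multiset $\kappa=\{a_1,\dots,a_l\}$ of legs. Polynomials on $V$ are graded by content. Let $I(\kappa)$ be the space of $G$-invariant multilinear forms on $W_{a_1}\times\dots\times W_{a_l}$. Every invariant polynomial of content $\kappa$ is a sum of such forms evaluated on components. We use two facts of classical invariant theory [W].

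* $I(\kappa)$ is spanned by *pairings*, which contract each index in $E_r$ with an index in $E_{\bar r}$. We call $\kappa$ *balanced* if a pairing exists.
* Suppose that a summand carries four indices. If it is complex, there are two pairings of these indices; otherwise there are three. They are linearly independent, with two exceptions. For $\mathbb R$ and $\mathbb C$ they are proportional. For $\mathbb H$ they span a plane, and any two are independent.

A closed walk in $\Gamma$ may repeat nodes and edges. Its content consists of the legs of its non-constant steps. It defines a pairing, namely the product of the traces of its horizontal and of its vertical matrices. These pairings make up the terms of $\operatorname{Tr}_F\Phi^l$.

**Definition 1.** Let $S(\kappa)\subset I(\kappa)$ be spanned by the pairings of the closed walks of length $2$ or $4$ with content $\kappa$, where equal legs and equal labels are matched in all possible ways. We call $\kappa$ *saturated* if $S(\kappa)=I(\kappa)$. The space $\mathcal S$ of *spectral potentials* is spanned by the constants and by the forms in all $S(\kappa)$, evaluated on arbitrary components.

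Allowing arbitrary flavours is the convention of [S1]. A single leg is never balanced. The only balanced contents with two legs are $\{a,\bar a\}$, and these are saturated. Hence **every invariant polynomial of degree at most two lies in $\mathcal S$**.

### 2.3. A condition on Krajewski diagrams

Two multiplets *meet* if some node is incident with an edge of each. This happens exactly when $S(\{a,\bar a,b,\bar b\})\neq0$, where $a$ and $b$ are legs of the two multiplets.

Let $\mathfrak g_e\subset\mathfrak g$ be the orthogonal complement of the generators that vanish on all nodes incident with $e$. Two multiplets *share a gauge field* if $\mathfrak g_e$ and $\mathfrak g_{e'}$ are not orthogonal. This depends only on the labelled graph $\Gamma$.

**Definition 2.** The *one-loop contents* of $\Gamma$ are obtained by the following rules.

1. From the content of a closed walk of length $6$, delete a pair $\{b,\bar b\}$.
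2. Take the contents of two closed walks of length $4$, delete $\{b,c\}$ from the first and $\{\bar b,\bar c\}$ from the second, and unite what remains.
3. Take $\{a,\bar a,b,\bar b\}$, where the multiplets of $a$ and $b$ share a gauge field.

We call $\Gamma$ *one-loop closed* if all its one-loop contents are saturated.

This is a finite check on the graph, independent of the values of the blocks. The purpose of R-connectedness in [S1] is that all contents with at most four legs be saturated, which is a stronger requirement.

**Definition 3.** A *model on $\Gamma$ with $N$ generations* is a finite triple on $H_F\otimes\mathbb C^N$, with the induced representation, grading and real structure. Its Dirac operator may have arbitrary blocks of the above three kinds along the edges of $\Gamma$, and no other blocks. For a model, $\mathcal S$ is formed from the walks in $\Gamma$ and the components of the model.

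In particular, $F$ itself is a model on $\Gamma$.

## 3. Spectral action at a constant scalar background

Let $M$ be a flat four-dimensional spin manifold, and let $D=\gamma^\mu(-i\partial_\mu+A_\mu)+\gamma_5\Phi$. For even $n=2k+4\geq 4$, the expanded spectral action is
$$S_n=\sum_{m\le n}\Lambda^{4-m}f_{4-m}\int_Ma_m(x,D^2),\qquad f_{4-n}\neq0 .$$
Here $\int a_{2k+4}$ is the coefficient of $t^k$ in $\operatorname{Tr}e^{-tD^2}$. The density $a_m$ is a local polynomial of order $m$, where fields and derivatives have order one. It involves only traces of even products of the five matrices $\gamma^\mu,\gamma_5$. It is therefore even in $\Phi$ and contains no $\epsilon$-tensor.

Take $A=0$ and $\Phi$ constant. Let $L$ and $R$ denote left and right multiplication by $\Phi$, and put
$$\sigma=L+R,\quad\delta=L-R,\quad\rho=(1-v^2)p^2,\quad\theta=\rho+\sigma^2+\delta^2-2v\sigma\delta .$$
We write $\langle\,\cdot\,\rangle=\frac12\int_{-1}^1dv$. By locality we may compute on $\mathbb R^4$.

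**Proposition 4.** *Let $B=\gamma^\mu\alpha_\mu+\gamma_5\chi$ be hermitian, with $\partial^\mu\alpha_\mu=0$. The part of $\operatorname{Tr}e^{-t(D+B)^2}$ that is quadratic in $B$ has no terms mixing $\alpha$ and $\chi$. At momentum $p$, its kernels on $\alpha$ and on $\chi$ are*
$$\frac1{8\pi^2}\big\langle e^{-t\theta/4}(\rho+\delta^2-v\sigma\delta)\big\rangle,\qquad \frac1{8\pi^2}\big\langle e^{-t\theta/4}(\rho+\sigma^2-v\sigma\delta-2/t)\big\rangle .$$

*Proof.* By Duhamel's formula, the quadratic part is
$$-t\operatorname{Tr}\big(B^2e^{-tD^2}\big)+\frac{t^2}2\int_0^1\operatorname{Tr}\big(\{D,B\}e^{-utD^2}\{D,B\}e^{-(1-u)tD^2}\big)\,du .$$
Diagonalize $\Phi$ and consider one matrix entry of $B$ at momentum $p$, so that $L$ and $R$ are numbers. Between the momenta $q$ and $q+p$, the operator $\{D,B\}$ is a scalar plus a bivector in the Clifford algebra of the five gamma matrices. Since $p\cdot\alpha=0$, its squared Hilbert–Schmidt norm is
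$$4|2q\cdot\alpha+\sigma\chi|^2+4(p^2+\delta^2)|\alpha|^2+4p^2|\chi|^2 .$$
With $v=1-2u$ we have
$$u\big((q+p)^2+L^2\big)+(1-u)(q^2+R^2)=(q+up)^2+\theta/4 .$$
The Gaussian integral over $q$ therefore gives $1/8\pi^2$ times
$$-\frac{e^{-tL^2}+e^{-tR^2}}{t}\big(|\alpha|^2+|\chi|^2\big)+\langle e^{-t\theta/4}\rangle\Big(\big(\tfrac2t+p^2+\delta^2\big)|\alpha|^2+(p^2+\sigma^2)|\chi|^2\Big).$$
Integrating $\partial_v(ve^{-t\theta/4})$ over $[-1,1]$ yields
$$e^{-tL^2}+e^{-tR^2}=\big\langle(2+tv^2p^2+tv\sigma\delta)e^{-t\theta/4}\big\rangle .$$
Substituting this identity proves the claim. ∎

**Corollary 5.** *Let $k\ge1$. Up to non-zero constants, the Hessians of $\int a_{2k+4}$ in $\alpha$ and in $\chi$ are*
$$|p|^{2k+2}\big(1+T_1|p|^{-2}+T_2|p|^{-4}+\cdots\big),\qquad |p|^{2k+2}\big(1+K_1|p|^{-2}+K_2|p|^{-4}+\cdots\big),$$
*where*
$$\begin{aligned}
T_1&=\tfrac{2k+3}{2k+2}\big(k\sigma^2+(k+1)\delta^2\big),\\
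T_2&=\tfrac{2k+3}{k+1}\big(k(k+1)(L^4+R^4)-(2k+1)(L^3R+LR^3)+2k^2L^2R^2\big),\\
K_1&=(k+\tfrac32)\sigma^2+(k+\tfrac12)\delta^2=(2k+2)(L^2+R^2)+2LR,\\
K_2&=(2k+1)\big((k+1)(L^4+R^4)+2(L^3R+LR^3)+2kL^2R^2\big).
\end{aligned}\tag{1}$$

*Proof.* Up to the factor $(-1)^k/(8\pi^24^kk!)$, the coefficients of $t^k$ in Proposition 4 are
$$\big\langle\theta^k(\rho+\delta^2-v\sigma\delta)\big\rangle,\qquad\Big\langle\theta^k(\rho+\sigma^2-v\sigma\delta)+\frac{\theta^{k+1}}{2k+2}\Big\rangle .$$
Put $I_j=\langle(1-v^2)^j\rangle$. Then $I_j=\frac{2j}{2j+1}I_{j-1}$ and $\langle v^2(1-v^2)^{j-1}\rangle=I_{j-1}/(2j+1)$. The coefficients of $|p|^{2k+2}$ are $I_{k+1}$ and $I_k$, respectively. With $x=\sigma^2+\delta^2$ and $y=\sigma\delta$, the binomial theorem gives
$$T_1=\frac{I_k}{I_{k+1}}(kx+\delta^2),\qquad T_2=\frac{kI_{k-1}}{I_{k+1}}\Big(\frac{k-1}2x^2+x\delta^2+\frac{2k}{2k+1}y^2\Big),$$
$$K_1=(k+\tfrac12)x+\sigma^2,\qquad K_2=\frac{kI_{k-1}}{I_k}\Big(\frac{2k-1}4x^2+x\sigma^2+y^2\Big).$$
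Inserting $x=2(L^2+R^2)$ and $y=L^2-R^2$ gives (1). ∎

At $\Phi=0$ this reproduces the constants $c_k$ and $c_k'$ of the free action in [S1]. From now on, $T_j(\Phi)$ denotes the compression of $T_j$ to $\mathfrak g$, and $K_j(\Phi)$ the compression of $K_j$ to $V$. Their matrix elements are computed from $(b,L^iR^jb')=\operatorname{Tr}_F(b\Phi^ib'\Phi^j)$.

## 4. Gauge fixing and power counting

We use the Landau gauge, which is the case $\xi=0$ of the gauges in [S1], with dimensional regularization in dimension $4-\varepsilon$ and minimal subtraction. Quadratic terms of order less than $n$ are treated as insertions. We rely on the following standard results [BM, Co, ZJ].

* After subtraction of subdivergences, the pole part of a one-particle irreducible graph is a polynomial in the external momenta, of degree at most the superficial degree of divergence. It vanishes if that degree is negative.
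* In the absence of $\epsilon$-tensors, the regularization preserves the Slavnov–Taylor identity and all linear global symmetries.
* For $n=4$, the divergences are absorbed by linear field renormalizations and a gauge invariant local functional of order at most four. See [BBHSS] for a treatment that includes abelian factors.

**Lemma 6.** *For $n\ge6$, all divergences are removed by $G$-invariant counterterms of the form*
$$\int_M\big(\mathcal Y(F_{\mu\nu})+\mathcal Z(\nabla_\mu\Phi)+\mathcal U(\Phi)\big),\tag{2}$$
*where $\mathcal Y$ and $\mathcal Z$ are quadratic forms and $\mathcal U$ is a polynomial of degree at most four. At $\ell$ loops, the counterterm has order at most $4-(n-4)(\ell-1)$.*

*Proof.* Rescale the antighost by $|p|^{n-4}$. All propagators then have degree $2-n$, and a vertex of valence $j$ has degree at most $n-j$. For a graph with $E$ external legs, Euler's formula gives the superficial degree
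$$\omega\le4-(n-4)(\ell-1)-E .$$
Here BRST sources count as legs.

All $n-3$ derivatives of a ghost vertex act on the antighost, and a source vertex has no derivatives. Each external antighost or source therefore lowers the degree by a further $n-3$. A graph with an external ghost, antighost or source has at least one such leg, and $E\ge2$. Its degree is at most $5-n<0$.

The divergences thus depend only on $A$ and $\Phi$. The Slavnov–Taylor identity then says that they are gauge invariant, inductively in $\ell$. They are also invariant under $G$ and under the Euclidean group, including reflections. The functionals of order at most four with these symmetries are of the form (2). ∎

The theory is therefore superrenormalizable by power counting already for $n=6$. As in [S1], we impose no condition on the kinetic counterterms; in particular, $\mathcal Y$ may mix abelian factors. We call $S_n$ **renormalizable** if $\mathcal U\in\mathcal S$ at every loop order.

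## 5. Renormalization on an almost commutative manifold

### 5.1. The counterterm

**Theorem 7.** *Let $F$ be a finite real spectral triple as in Section 2, and let $n=2k+4\ge6$. Modulo invariant polynomials of degree at most two, the potential counterterm of $S_n$, summed over all loop orders, is $-Q_k(\Phi)/(16\pi^2\varepsilon)$, where*
$$Q_k=3\operatorname{tr}_{\mathfrak g}\big(T_2-\tfrac12T_1^2\big)+\operatorname{tr}_V\big(K_2-\tfrac12K_1^2\big).\tag{3}$$
*Consequently, $S_n$ is renormalizable if and only if $Q_k\in\mathcal S$.*

*Proof.* By Lemma 6, only one-loop graphs contribute in degree greater than two. We evaluate them at $A=0$ and constant $\Phi$. The ghosts do not couple to $\Phi$, and the transverse gauge field does not mix with $\chi$. The one-loop potential is therefore
$$\frac12\int\frac{d^{4-\varepsilon}p}{(2\pi)^{4-\varepsilon}}\Big((3-\varepsilon)\operatorname{tr}_{\mathfrak g}\log T(p)+\operatorname{tr}_V\log K(p)\Big),$$
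where $T(p)$ and $K(p)$ are the Hessians of $S_n$. Its ultraviolet pole is $1/(16\pi^2\varepsilon)$ times the coefficient of $|p|^{-4}$ in the bracket.

The Hessian of $\int a_m$ is homogeneous of degree $m-2$ in $(p,\Phi)$, and even in each. So the terms with $m<n$ change $T_1$ and $K_1$ by constants, and change $T_2$ and $K_2$ by terms of degree at most two. Expanding the logarithms gives (3). ∎

**Lemma 8.** *The compressions of $\sigma^2$ and $\delta^2$ are positive semidefinite. For $k\geq1$, so are $T_1(\Phi)$ and $K_1(\Phi)$, and their kernels consist of the $b$ with $b\Phi=0$. The ranges of the operators $T_1(\Phi_e)$, for $\Phi_e\in V_e$, span $\mathfrak g_e$.*

*Proof.* We have $(b,\sigma^2b)=\|\{\Phi,b\}\|^2$ and $(b,\delta^2b)=\|[\Phi,b]\|^2$, which gives the first two claims. A generator $b\in\mathfrak g$ preserves each node. The ranges of a non-zero component $\phi[f]$ span the irreducible target space. Hence $b\Phi_e=0$ for all $\Phi_e$ exactly when $b$ vanishes on the nodes incident with $e$. ∎

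For a model in which some blocks vanish, the span in Lemma 8 is a subspace of the space $\mathfrak g_e$ defined by $\Gamma$.

**Corollary 9.** *For a given $F$, the action $S_n$ is renormalizable either for all even $n\ge6$, or for at most four of them. If two multiplets share a gauge field but do not meet, the second alternative holds.*

*Proof.* By (1), $(k+1)^2Q_k$ is a polynomial in $k$ of degree at most four. Its class modulo $\mathcal S$ either vanishes identically or has at most four zeros.

Suppose that $e$ and $e'$ do not meet and that the first alternative holds. The space $\mathcal S$ has no terms of bidegree $(2,2)$ in $(\Phi_e,\Phi_{e'})$, so that part of $Q_k$ vanishes as a rational function of $k$. Since $\Phi_e$ and $\Phi_{e'}$ live on disjoint sets of nodes, $\operatorname{tr}_{\mathfrak g}T_2$ does not contribute, and $T_1$ has no mixed term. We obtain
$$0=-3\Big(\frac{2k+3}{2k+2}\Big)^2\big(k^2\beta_0+k(k+1)\beta_1+(k+1)^2\beta_2\big)+h_k .$$
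Here $h_k$ is the contribution of the trace over $V$, which is polynomial in $k$, and
$$\beta_0=\operatorname{tr}_{\mathfrak g}(\sigma_e^2\sigma_{e'}^2),\qquad\beta_1=\operatorname{tr}_{\mathfrak g}(\sigma_e^2\delta_{e'}^2+\delta_e^2\sigma_{e'}^2),\qquad\beta_2=\operatorname{tr}_{\mathfrak g}(\delta_e^2\delta_{e'}^2),$$
with each square compressed to $\mathfrak g$. These three quantities are non-negative.

The pole at $k=-1$ forces $\beta_0=\beta_1=0$. At $k=-\frac12$ we have $K_2=0$ and $K_1=\sigma^2$, so
$$h_{-1/2}=-\operatorname{tr}_V\big(K_1(\Phi_e)K_1(\Phi_{e'})\big)-\tfrac12\operatorname{tr}_V\big((K_1^{\rm mix})^2\big)\le0,$$
where $K_1^{\rm mix}$ is the symmetric operator bilinear in $\Phi_e$ and $\Phi_{e'}$. Hence $\beta_2=0$ as well. By Lemma 8, $\mathfrak g_e\perp\mathfrak g_{e'}$. ∎

### 5.2. The criterion

**Theorem 10.** *Let $\Gamma$ be the Krajewski diagram of a finite real spectral triple as in Section 2, and let $n\ge6$ be even.*

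*(i) If $\Gamma$ is one-loop closed, then $S_n$ is renormalizable, and superrenormalizable by power counting, for every model on $\Gamma$.*

*(ii) Suppose that all summands of $A_F$ are complex or quaternionic, and that no edge changes a label $r$ into $\bar r$. If $\Gamma$ is not one-loop closed, then for some $N$ the action $S_n$ is not renormalizable for an open dense set of models with $N$ generations.*

*Proof of (i).* Since $Q_k$ is $G$-invariant, it suffices to show that each of its terms has either a one-loop content or at most two legs.

The inverse of the inner product on $V$ pairs components of type $b$ only with components of type $\bar b$. Hence $\operatorname{tr}_VK_2$ has contents given by rule 1, and $\operatorname{tr}_VK_1^2$ has contents given by rule 2.

Gauge generators preserve nodes, so $\operatorname{tr}_{\mathfrak g}T_2$ has the contents of closed walks of length $4$. When non-empty, these arise from rule 1 by inserting a step and its reverse.

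Finally, a closed walk of length $2$ uses a single edge, so $T_1(\Phi)=T_1(D_0)+\sum_eT_1(\Phi_e)$. By Lemma 8, $\operatorname{tr}_{\mathfrak g}\big(T_1(\Phi_e)T_1(\Phi_{e'})\big)$ vanishes unless $e$ and $e'$ share a gauge field. This gives rule 3. ∎

### 5.3. Necessity

Throughout this subsection we assume the hypotheses of (ii), so that every leg joins two different summands. The idea is to isolate single Feynman graphs in (3) by suitable choices of Yukawa couplings.

A balanced content is *neutral* if it is a union of pairs $\{a,\bar a\}$, and *charged* otherwise.

**Lemma 11.** *A charged content with at most four legs contains no pair $\{a,\bar a\}$. If it contains a leg twice, that leg joins a complex summand to a quaternionic one, and the other two legs do not touch the quaternionic summand.*

*Proof.* Removing a pair $\{a,\bar a\}$ would leave a balanced content with at most two legs, which is neutral. Suppose that $a=\{r,t\}$ occurs twice. Then $a\ne\bar a$, so we may assume that $r$ is complex. Both remaining legs contain $\bar r$. Neither equals $\bar a$, so neither contains $\bar t$. Balance at $t$ now forces $t=\bar t$. ∎

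**Test models.** Let $X$ be a finite graph with a graph map to $\Gamma$, carrying on each edge a block of the kind allowed by its image. For large even $N$, write $\mathbb C^N=U\oplus\bar U$, and place the nodes of $X$ on orthogonal copies inside $H_F\otimes U$. This defines a self-adjoint operator $D'$, and $D'+\epsilon'J_FD'J_F^{-1}$ is a model on $\Gamma$. The mirror copy merely doubles the traces that occur in (3).

We always include in $X$ a *base*, consisting of isolated edges: one for each non-constant edge of $\Gamma$ and each element of a basis of the corresponding $W_a$. Then all flavours are present.

For fixed $N$, the models with all flavours form an open dense set. They have a common space of fields and a common space $\mathcal S$, and $Q_k$ depends rationally on their Dirac operator. So if one test model is not renormalizable, the conclusion of (ii) follows. We therefore assume that
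$$Q_k\in\mathcal S\quad\text{for all test models},\tag{4}$$
and prove that $\Gamma$ is one-loop closed.

We will add cycles to the base, with blocks $z_jf_j$, where the $z_j$ are complex parameters. By (4), each Taylor coefficient of $Q_k$ in $z,\bar z$ lies in $\mathcal S$. The inner product on $V$ depends on the parameters only through $|z_j|^2$. Thus the coefficient of $\prod_j z_j$ comes only from walks that go once round the cycles, and its scalar contractions use the inner product of the base.

**Lemma 12.** *If $S(\kappa)\ne0$, then $\kappa$ is saturated.*

*Proof.* We may assume that $\dim I(\kappa)>1$, so that $\kappa$ has four legs. Equal legs can then be given linearly independent flavours. Indeed, a leg $a\neq\bar a$ occurs at most twice, and if it is repeated with $\dim W_a=1$, then $\dim I(\kappa)=1$. A leg $a=\bar a$ has $\dim W_a\ge4$. With such flavours, a form in $I(\kappa)$ gives a polynomial in $\mathcal S$ only if it lies in $S(\kappa)$.

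*Step 1: isolating one term.* Increase $N$ while keeping $X$ fixed. The inner product on $\mathfrak g$ is proportional to $N$, and that on $V$ is unchanged. So $\operatorname{tr}_{\mathfrak g}T_2$ scales as $N^{-1}$, the term $\operatorname{tr}_{\mathfrak g}T_1^2$ scales as $N^{-2}$, and the rest of $Q_k$ is constant. By (4), $\operatorname{tr}_{\mathfrak g}T_2\in\mathcal S$ separately.

*Step 2: reconnecting a pairing.* Take a closed walk of length $4$ with content $\kappa$. If it has both horizontal and vertical steps, we may replace it by a walk that goes back and forth along a horizontal edge, and then back and forth along an adjacent vertical edge. This does not change its pairing. Add a $4$-cycle over this walk to the base.

The coefficient of $z_1z_2z_3z_4$ in $\operatorname{tr}_{\mathfrak g}T_2$ is obtained by inserting a generator at two nodes $x,y$ of the cycle, and summing over $x$, $y$ and an orthonormal basis of $\mathfrak g$. By (1), the weight is $2c_0$, $c_1$ or $c_2$, according as the nodes are equal, adjacent or opposite. Up to a common factor,
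$$(c_0,c_1,c_2)=(k^2+k,\,-2k-1,\,2k^2).$$

Call a contracted pair of indices a *strand*. The space $\mathfrak g$ is the orthogonal sum of its centre and the algebras $\mathfrak{su}(d_i)$ and $\mathfrak{sp}(d_i)$. Central generators only multiply the pairing by a number. So do two insertions on one strand, and insertions on a closed index loop.

There remain insertions on two different strands of the same summand. For these, the completeness relations give non-zero multiples of
$$\delta^i_l\delta^m_j-\tfrac1d\delta^i_j\delta^m_l\quad\text{from }\delta^i_j\delta^m_l,\qquad\qquad\omega_{13}\omega_{24}+\omega_{14}\omega_{23}\quad\text{from }\omega_{12}\omega_{34},$$
in the unitary and the symplectic case, respectively.

We check that the total weight is non-zero. In a single trace the two strands sit at opposite nodes, so the weight is $c_2$. In a double trace, number the nodes so that the horizontal strands run through $\{2\}$ and $\{3,4,1\}$, and the vertical ones through $\{4\}$ and $\{1,2,3\}$. One strand of each kind is involved, so the weight is one of
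$$c_2=2k^2,\qquad2c_0+2c_1=2(k^2-k-1),\qquad4c_0+4c_1+3c_2=2(5k^2-2k-2).$$
None of these vanishes at a positive integer.

*Step 3: linear algebra.* At most two summands carry four indices. So $I(\kappa)=P\otimes P'$, where each factor is either one-dimensional or spanned by the pairings at such a summand. For each pairing $\pi\otimes\pi'$ of a walk, Step 2 gives
$$\tau\otimes\pi'+\pi\otimes\tau'\in S(\kappa).\tag{5}$$
If the summand of $P$ is $\mathbb H$, then $\tau$ is independent of $\pi$. Otherwise $\tau$ involves every pairing other than $\pi$ with non-zero coefficient, or $P$ is one-dimensional. The same holds for $\tau'$.

If both summands are $\mathbb H$, all four legs are equal. Walking back and forth along one edge, and permuting the legs, gives all $\pi\otimes\pi'$ with $\pi\ne\pi'$. These span $P\otimes P'$.

In all other cases we may assume that the pairings form a basis of $P$. Then $S(\kappa)=\bigoplus_\pi\pi\otimes Y_\pi$, where each $Y_\pi\subset P'$ is spanned by pairings. By (5), all $Y_\pi$ equal one space $Y$, which contains $\pi'$ and $\tau'$. If $P'$ belongs to $\mathbb H$, these two vectors span it. Otherwise $Y$ is spanned by part of a basis and contains a vector involving every basis element. In both cases $Y=P'$. ∎

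**Lemma 13.** *Multiplets that share a gauge field meet, and meeting is transitive.*

*Proof.* Suppose that $e$ and $e'$ do not meet, and that no connected component of $X$ contains both. The part of $Q_k$ of bidegree $(2,2)$ in $(\Phi_e,\Phi_{e'})$ is then
$$-3\operatorname{tr}_{\mathfrak g}\big(T_1(\Phi_e)T_1(\Phi_{e'})\big)-\operatorname{tr}_V\big(K_1(\Phi_e)K_1(\Phi_{e'})\big).$$
It vanishes by (4). Both traces are non-negative, so both vanish. Taking $X$ to be the base, Lemma 8 gives $\mathfrak g_e\perp\mathfrak g_{e'}$.

Now suppose that a multiplet $e''$ meets both $e$ and $e'$. Add to the base two disjoint paths of length two, with multiplets $(e,e'')$ and $(e'',e')$. Put the same non-zero component $\phi[f]$ on their two $e''$-edges.

If $b\in V$ satisfies $b\Phi_e=0$ for all $\Phi_e$, then $b$ vanishes on the middle node of the first path, so its component $\phi[f]$ is zero. By Lemma 8, the ranges of the $K_1(\Phi_e)$ therefore span a space containing the orthogonal complement of $\{\phi[f]=0\}$. The same holds for $e'$. This contradicts the vanishing of the second trace. ∎

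**Lemma 14.** *Every charged one-loop content $\kappa$ has $S(\kappa)\ne0$.*

*Proof.* Suppose that $S(\kappa)=0$. We exhibit a non-zero term of content $\kappa$ in $Q_k$, contradicting (4).

Choose bases of flavours for $a$ and $\bar a$ that are dual for the scalar contraction, and call their indices *colours*. For $a=\bar a$ the form on flavours is symmetric, and we choose an orthonormal basis. Two components then contract only if their legs are opposite and their colours agree.

Contracting a pairing gives a non-zero multiple of a pairing. This is a non-zero polynomial as soon as equal legs have different colours. By Lemma 11, a leg repeated in a charged content has at least two colours available.

*Rule 1.* Add a $6$-cycle over a walk with content $\kappa\cup\{b,\bar b\}$. The coefficient of $z_1\cdots z_6$ comes only from $\operatorname{tr}_VK_2$. It is the sum of all contractions of two legs, with positive weights, because all coefficients of $K_2$ are positive.

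Colour equal legs of $\kappa$ differently. If some colour for the multiplet of $b$ is still unused, give it to $b$ and $\bar b$. Exactly one contraction then survives, and we are done. By Lemma 11 there are only two other cases, after interchanging $b$ and $\bar b$ if necessary.

* $\dim W_b=1$, and $b$ occurs once in $\kappa$. The two possible contractions give the same monomial, with positive weights.
* The leg $b$ joins $\mathbb C$ to $\mathbb H$ and occurs twice in $\kappa$. The monomial of the cycle is $\omega(\phi_1,\phi_2)\,\psi(\phi_3)$ times a non-zero factor in the remaining two legs. Here the $\phi_j$ have type $b$, and the covector $\psi$ has type $\bar b$. Give $\phi_2$ colour $2$, and give $\phi_1,\phi_3,\psi$ colour $1$. Contracting $\psi$ with $\phi_3$ yields $2\omega(\phi_1,\phi_2)$, and contracting it with $\phi_1$ yields $\omega(\phi_1,\phi_2)$. These do not cancel.

*Rule 2.* Let the two walks have contents $\kappa_1\supset\{b,c\}$ and $\kappa_2\supset\{\bar b,\bar c\}$. Both contents are charged. Indeed, suppose that $\kappa_1$ is neutral. If $c=\bar b$, then $\kappa_2$ is neutral by Lemma 11, and so is $\kappa$. If $c\ne\bar b$, then $\kappa_1=\{b,c,\bar b,\bar c\}$ and $\kappa=\kappa_2$, so $S(\kappa)\ne0$. Both conclusions are excluded, and the same argument applies to $\kappa_2$.

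Add two $4$-cycles over these walks. The coefficient of the product of all eight parameters comes only from $\operatorname{tr}_VK_1^2$. It is a sum of double contractions between the cycles, with non-zero weights.

If $b=c$, give the two deleted pairs the colours $1$ and $2$. No other legs of this multiplet occur. If $b\ne c$, give both deleted pairs colour $1$. By Lemma 11, at most one leg of each of their multiplets survives in $\kappa$, and it receives colour $2$. Finally, colour equal legs of all other multiplets differently. Since $\kappa$ contains no opposite pair, exactly one double contraction survives, and it is non-zero. ∎

*Proof of Theorem 10(ii).* Assume (4), and let $\kappa$ be a one-loop content with at least three legs. By Lemma 12 it suffices to show that $S(\kappa)\ne0$. If $\kappa$ is charged, this is Lemma 14.

Otherwise $\kappa=\{a,\bar a,b,\bar b\}$, and we must show that the two multiplets meet. For rule 3 this is Lemma 13. For rules 1 and 2, the walks involved have no constant steps, since four legs remain. Consecutive steps belong to multiplets that meet, and in rule 2 the two walks have a multiplet in common. The transitivity in Lemma 13 completes the proof. ∎

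### 5.4. Lowest order and examples

For $n=4$ all loop orders contribute to the quartic terms, but a symmetry argument still weakens the condition of [S1]. Let $\mathcal C$ be the abelian group generated by the legs, with relations $a+\bar a=0$. The *charge* of a content is the sum of its legs. Let $\mathcal C_0\subset\mathcal C$ be generated by the charges of the closed walks of length $4$.

**Proposition 15.** *Let $A_F$ be arbitrary. If every content with at most four legs and charge in $\mathcal C_0$ is saturated, then $S_4$ is renormalizable.*

*Proof.* A character of $\mathcal C/\mathcal C_0$ acts on $V$, multiplying the components of type $a$ by its value on $a$. This action commutes with the gauge group and preserves $S_4$. The counterterm potential is therefore invariant under $G$ and under all these characters. So its contents have charge in $\mathcal C_0$. ∎

**Example 16.** The Standard Model has a single multiplet, joining $\mathbb C$ to $\mathbb H$. The only balanced content with three or four legs is $\{a,a,\bar a,\bar a\}$. Its space of invariants has dimension two, and is spanned by the back-and-forth walks. The action is thus renormalizable for all $n\ge4$, in agreement with [S1].

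**Example 17** (R-connectedness is not necessary). Take four complex summands, represented complex-linearly, and four multiplets joining them in a square. Let $\Gamma$ be the disjoint union of the following paths of length two and their mirror images.

* For each pair of multiplets, equal or not, take a path with one horizontal and one vertical edge.
* For each adjacent pair, take a horizontal path.

All neutral contents with four legs are saturated. Since $\Gamma$ is a forest, all its closed walks have neutral content. By Theorem 10 and Proposition 15, $S_n$ is renormalizable for every $n\ge4$. However, the square does not lift to $\Gamma$, so $\Gamma$ is not R-connected.

**Example 18** (R-connectedness, as stated, is not sufficient). Let $A_F=\mathbb C\oplus M_2(\mathbb H)\oplus M_3(\mathbb C)$. Let $\Gamma$ consist of one edge from $(\mathbf1,\mathbf3)$ to $(\mathbf4,\mathbf3)$ and its mirror image. The models on $\Gamma$ satisfy the hypotheses of [S1]: the projected graph has a single edge, and pairs of cycles through the vertex $\mathbf 1$ are exempt there.

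For $\kappa=\{a,a,\bar a,\bar a\}$, however, $\dim I(\kappa)=3$ while $\dim S(\kappa)=2$. The missing invariant is $|\omega(\phi_1,\phi_2)|^2$, formed from two flavours. By Theorem 10(ii), for each $n\ge6$ there are models on $\Gamma$ that require it as a counterterm.

**Example 19.** The chain $\mathbf1-\mathbf2-\bar{\mathbf1}-\mathbf3$ in the row $\mathbf1$ is offered in [S1] as a possible failure of renormalizability. Take $A_F=\mathbb C\oplus M_2(\mathbb C)\oplus M_3(\mathbb C)$, and let $e$ and $e'$ be the multiplets of the first and last edge. They do not meet.

By unimodularity, only $\mathfrak{su}(2)$ vanishes on the nodes of $e'$, so $\mathfrak g_{e'}$ contains the centre of $\mathfrak g$. The centre acts non-trivially on the node $(\mathbf2,\mathbf1)$, so $e$ and $e'$ share a gauge field. By Corollary 9 the failure does occur, for every choice of non-zero blocks and all but at most four values of $n\ge6$.

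Two cases of the converse remain open. One is $n=4$, where it would require excluding cancellations at higher loop order. The other concerns real summands and edges from $r$ to $\bar r$. For $n\geq6$, Theorem 7 still decides each such geometry, but we have not shown that Definition 2 is necessary there.

## References

[AF] M. Asorey and F. Falceto. On the consistency of the regularization of gauge theories by high covariant derivatives. *Phys. Rev. D* 54 (1996) 5290.

[BBHSS] A. O. Barvinsky, D. Blas, M. Herrero-Valea, S. M. Sibiryakov and C. F. Steinwachs. Renormalization of gauge theories in the background-field approach. arXiv:1705.03480.

[BM] P. Breitenlohner and D. Maison. Dimensional renormalization and the action principle. *Commun. Math. Phys.* 52 (1977) 11–38.

[CC] A. H. Chamseddine and A. Connes. The spectral action principle. arXiv:hep-th/9606001.

[CCM] A. H. Chamseddine, A. Connes and M. Marcolli. Gravity and the standard model with neutrino mixing. *Adv. Theor. Math. Phys.* 11 (2007) 991–1089.

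[Co] J. C. Collins. *Renormalization*. Cambridge University Press, 1984.

[CW] S. Coleman and E. Weinberg. Radiative corrections as the origin of spontaneous symmetry breaking. *Phys. Rev. D* 7 (1973) 1888.

[DKR] A. Dymarsky, I. R. Klebanov and R. Roiban. Perturbative search for fixed lines in large N gauge theories. *JHEP* 08 (2005) 011.

[HNR] E.-M. Hekkelman, T. D. H. van Nuland and J. Reimann. Power counting in the spectral action matrix model. arXiv:2512.14581.

[ILV] B. Iochum, C. Levy and D. Vassilevich. Spectral action beyond the weak-field approximation. arXiv:1108.3749.

[K1] T. Krajewski. Classification of finite spectral triples. *J. Geom. Phys.* 28 (1998) 1–30.

[K2] T. Krajewski. Constraints on scalar potential from spectral action principle. arXiv:hep-th/9803199.

[MR] C. P. Martin and F. Ruiz Ruiz. Higher covariant derivative regulators and non-multiplicative renormalization. arXiv:hep-th/9411030.

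[NS] T. D. H. van Nuland and W. D. van Suijlekom. One-loop corrections to the spectral action. arXiv:2107.08485.

[S1] W. D. van Suijlekom. Renormalizability conditions for almost commutative manifolds. arXiv:1112.4690.

[S2] W. D. van Suijlekom. Renormalizability conditions for almost-commutative geometries. arXiv:1204.4070.

[S3] W. D. van Suijlekom. Renormalization of the asymptotically expanded Yang–Mills spectral action. arXiv:1104.5199.

[Sl] A. A. Slavnov. Invariant regularization of non-linear chiral theories. *Nucl. Phys. B* 31 (1971) 301–315.

[W] H. Weyl. *The Classical Groups*. Princeton University Press, 1939.

[ZJ] J. Zinn-Justin. *Quantum Field Theory and Critical Phenomena*. 4th edition, Oxford University Press, 2002.
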